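# The null distribution of the moment generating function test for multinormality when dimension and weight vary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henze and Jiménez-Gamero found the limit null distribution of their statistic for testing multivariate normality when the dimension $d$ and the weight parameter $\beta>2$ are fixed. We let both depend arbitrarily on the sample size $n$, and we give an explicit necessary and sufficient condition for their distribution to remain a valid approximation. For fixed $\beta$, the threshold is an explicit multiple of $\log n$. Suitable weights extend the range to $d=o(n^{2/3})$, and no weight goes further. We also obtain the normal and stable limit laws that take over beyond the logarithmic threshold, and the limit laws for $1<\beta\le2$ in each fixed dimension.

AMS classification numbers: 62H15, 62E20, 60F05.

## 1 Introduction

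Weighted $L^2$-statistics based on empirical transforms are a standard tool for testing multivariate normality; see the review of Ebner and Henze (2020). Zghoul (2010) proposed a univariate test based on the empirical moment generating function, and Henze and Koch (2020) supplied its theory. Henze and Jiménez-Gamero (2019), henceforth HJ, treated the multivariate case. Related statistics are due to Henze et al. (2019) and Henze and Visagie (2020). The limit theorems of these papers keep the dimension and the weight fixed. So does the recent spectral analysis of the characteristic function analogue by Ebner et al. (2026).

To describe the test, let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$, where $d<n$. Write $\bar X$ for their mean, $S$ for their covariance matrix with divisor $n$, and $Y_j=S^{-1/2}(X_j-\bar X)$. For $\beta>1$, the statistic is
$$T_{n,\beta}=n\int_{\mathbb R^d}\Big(\frac1n\sum_{j=1}^ne^{t^\top Y_j}-e^{|t|^2/2}\Big)^2e^{-\beta|t|^2}\,dt .$$
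It is affine invariant, so under the null hypothesis we may and do assume $X_j\sim{\rm N}_d(0,{\rm I}_d)$. Put $\mathrm e_3(z)=e^z-1-z-z^2/2$, and let $W$ be a centred Gaussian process with covariance $e^{(|s|^2+|t|^2)/2}\mathrm e_3(s^\top t)$. Theorem 3.1 and Corollary 3.2 of HJ show that, for fixed $d$ and fixed $\beta>2$,
$$T_{n,\beta}\xrightarrow{\mathcal D}T_{\infty,\beta}:=\int W(t)^2e^{-\beta|t|^2}\,dt .$$
HJ also report that the simulated critical values settle only for large $n$.

We characterize the sequences $(d_n,\beta_n)$ for which $T_{\infty,\beta}$ approximates $T_{n,\beta}$ in law. There turn out to be exactly two obstructions. One is the fluctuation of the diagonal terms of the statistic, and the other is a bias caused by the standardization.

Several ingredients have precedents.

- The diagonal is a sum of random exponentials. Its normal and stable phases parallel those of the random energy model (Bovier et al., 2002; Ben Arous et al., 2005).
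- Lemma 3.1 is a Lindeberg-type invariance principle of a known kind; compare Xu et al. (2014).
- Section 5 inverts the moments of the sample variance, a classical device of unbiased estimation (Finney, 1941). It also treats the statistic as an average over a random subspace, as in Klartag and Regev (2011).

Section 2 states the results, and Section 3 collects preliminaries. Sections 4–6 prove the main theorem. Section 7 derives the thresholds and the new limit laws, and Section 8 concludes.

## 2 Asymptotic null distribution

Throughout, $d=d_n$ and $\beta=\beta_n$ may depend on $n$. We write Kol for Kolmogorov distance and $R$ for a $\chi^2_d$ variable. For $\beta>2$ put
$$q=1-\frac2\beta,\qquad \omega=1+\frac{\min(\beta,d)}{\sqrt d},\qquad \Delta=\omega\,q^{d/4}e^{R/\beta}.$$

**Theorem 2.1.** *Let $1\le d_n<n$ and $\beta_n>2$ be arbitrary. Under the null hypothesis,*
$${\rm Kol}(T_{n,\beta},T_{\infty,\beta})\to0 \tag{A}$$
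*holds if and only if*
$$\mathbb E\min\Big(\Delta,\frac{\Delta^2}n\Big)+\frac dn\,\mathbb E\Delta\to0. \tag{B}$$

To make (B) concrete, let
$$\phi(p)=\frac p4\log q-\frac12\log\Big(1-\frac{2p}\beta\Big),\qquad \theta_*(\beta)=\max_{1\le p\le2}\frac{p-1}{\phi(p)},$$
where $\phi(p)=\infty$ for $p\ge\beta/2$.

**Corollary 2.2.**

*a) Let $d$ be fixed and $\beta=2+\theta\log\log n/\log n$ with $\theta>0$. Then (A) holds if $\theta>d/2$ and fails if $\theta<d/2$.*

*b) Let $\beta>2$ be fixed and $d/\log n\to\theta\in[0,\infty]$. Then (A) holds if $\theta<\theta_*(\beta)$ and fails if $\theta>\theta_*(\beta)$.*

*c) Let $d=n^{a+o(1)}$ with $0<a<2/3$, and let $d/(\beta\log n)\to\theta<\infty$. Then (A) holds if $\theta<\min(1-a,2-3a)$ and fails if $\theta>\min(1-a,2-3a)$.*

*d) The condition $d=o(n^{2/3})$ is necessary for (A), whatever the weights. It is sufficient if $\beta\ge5d$.*

**Remark 2.3.** The case $\theta=0$ of b) contains the limit law of HJ. Numerically, $\theta_*(3)\approx0.46$, so that $\theta_*(3)\log400<3$. This is in line with the slow convergence seen in their simulations.

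The next theorem gives the laws that replace $T_{\infty,\beta}$. Define $u_n$ by $\mathbb P(R>u_n)=1/n$, and put
$$a_n=\mathbb E[e^{R/\beta};R\le u_n],\qquad b_n=\frac{e^{u_n/\beta}}n,\qquad s_n^2=\frac1n\mathbb E[e^{2R/\beta};R\le u_n].$$
Let $\mathsf N$ be standard normal. For $0<\alpha<2$, let $\mathsf S_\alpha$ be independent of $\mathsf N$ and stable with
$$\log\mathbb Ee^{iy\mathsf S_\alpha}=\int_0^\infty\big(e^{iyx}-1-iyx\mathbf 1\{x\le1\}\big)\,\alpha x^{-\alpha-1}dx .$$

**Theorem 2.4.** *Fix $\beta>1$ and put $T^*=(\beta/\pi)^{d/2}T_{n,\beta}$.*

*a) Let $\beta>2$ and $d/\log n\to\theta\in(\theta_*(\beta),\infty)$. Let $x_\theta>1$ solve $x-1-\log x=2/\theta$, and put $\alpha=\beta(1-1/x_\theta)/2$. Then $(T^*-a_n)/b_n\xrightarrow{\mathcal D}\mathsf S_\alpha$ if $\alpha<2$, and $(T^*-a_n)/s_n\xrightarrow{\mathcal D}\mathsf N$ if $\alpha\ge2$.*

*b) Let $\beta=2$ and let $d$ be fixed. If $d\le3$, then*
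$$\frac{T^*-a_n}{\{2u_n^{d/2}/\Gamma(d/2+1)\}^{1/2}}\xrightarrow{\mathcal D}\mathsf N .$$
*Moreover, $(T^*-a_n)/b_n$ converges in law to $\mathsf S_1+2\mathsf N$ if $d=4$, and to $\mathsf S_1$ if $d\ge5$.*

*c) Let $1<\beta<2$ and let $d$ be fixed. If $d\ge2$, then $(T^*-a_n)/b_n\xrightarrow{\mathcal D}\mathsf S_{\beta/2}$. If $d=1$, then $T^*/b_n\xrightarrow{\mathcal D}\mathsf S_+^2+\mathsf S_-^2$. Here $\mathsf S_\pm$ are independent stable variables with mean zero and Lévy measure $\frac\beta2x^{-\beta-1}dx$ on $(0,\infty)$.*

## 3 Preliminaries

The letters $c,C,\epsilon$ denote positive constants that do not depend on $n$, and $\asymp$ means equality up to such constants. We write $(a)_m=a(a+1)\cdots(a+m-1)$ and
$$N=n-1,\quad \rho=\frac1{2(\beta-1)},\quad\lambda=\rho d,\quad\eta=\rho^2d,\quad\kappa=\Big(1-\frac1\beta\Big)^{d/2},\quad\psi(x)=\min\Big(x,\frac{x^2}n\Big).$$
Let $\gamma={\rm N}_d(0,\rho{\rm I}_d)$. In the Hilbert space $L^2(\gamma)$, with norm $\|\cdot\|$, consider
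$$\ell_x(t)=e^{t^\top x-|t|^2/2},\qquad p_x(t)=1+t^\top x+\tfrac12\big((t^\top x)^2-|t|^2\big),\qquad\xi_x=\ell_x-p_x .$$
Then $\langle\ell_x,\ell_y\rangle=\kappa e^{|x+y|^2/(4\beta)}$. Abbreviate $\ell_j=\ell_{X_j}$ and $\xi_j=\xi_{X_j}$, and put
$$T=\Big(\frac{\beta-1}\pi\Big)^{d/2}T_{n,\beta}=\Big\|n^{-1/2}\sum_j(\ell_{Y_j}-1)\Big\|^2=\kappa T^*,$$
$$V=\Big\|n^{-1/2}\sum_j\xi_j\Big\|^2,\qquad U=\frac1n\sum_{i\ne j}\langle\xi_i,\xi_j\rangle .$$

Suppose that $\beta>2$. The element $\xi_1$ is centred, with covariance kernel $\mathrm e_3(s^\top t)$ and covariance operator $\mathcal C$, say. Rescaled like $T$, the variable $T_{\infty,\beta}$ becomes $T_\infty$, with mean $\mu={\rm tr}\,\mathcal C$ and variance $\sigma^2=2\,{\rm tr}\,\mathcal C^2$.

For independent $s,t\sim\gamma$ we have $w_m:=\mathbb E(s^\top t)^{2m}/(2m)!=\rho^{2m}(d/2)_m/m!$. Therefore
$$\mu=\sum_{m\ge3}\frac{(d/2)_m}{m!}(2\rho)^m,\qquad\sigma^2=2\sum_{m\ge3}w_m\sum_{k=3}^{2m-3}\binom{2m}k\asymp\sum_{m\ge3}4^mw_m .$$
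For fixed $j$, uniformly in $d$ and $0<y<1$,
$$\sum_{m\ge j}\frac{(d/2)_m}{m!}y^m\asymp(1\wedge dy)^j(1-y)^{-d/2}. \tag{3.1}$$
Indeed, for $dy\le1/2$ consecutive terms have ratio at most $1/2$, and the negative binomial tail probability increases with $y$. It follows that
$$\mu\asymp(1\wedge\lambda)^3\kappa q^{-d/2},\qquad\sigma\asymp(1\wedge\eta)^{3/2}\kappa q^{-d/4},\qquad\omega\asymp\frac{1\wedge\lambda}{\sqrt{1\wedge\eta}}. \tag{3.2}$$
Moreover,
$$\mathbb E\Delta^p=\omega^pe^{d\phi(p)},\qquad\mathbb E\Delta=\omega q^{-d/4}\ge\omega e^{d/(2\beta)}\ge\sqrt d/2. \tag{3.3}$$

Standardized sums $\sum_i\lambda_i(\mathsf N_i^2-1)$, with i.i.d. standard normal $\mathsf N_i$, have fourth moments at most 15. Their limit laws are sums of the same kind plus an independent normal term. These laws are therefore continuous, with mean 0 and variance 1. Passing to a subsequence, we may assume $(T_\infty-\mu)/\sigma\xrightarrow{\mathcal D}Q$. Then (A) means $(T-\mu)/\sigma\xrightarrow{\mathcal D}Q$.

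**Lemma 3.1.** *Let $\zeta_1,\dots,\zeta_n$ be i.i.d. centred, square integrable elements of a Hilbert space, whose law may depend on $n$. Let their covariance operator $\mathcal C_\zeta$ have eigenvalues $\lambda_i$. Put $\sigma_\zeta^2=2\sum\lambda_i^2$, $Q_\zeta=\sum\lambda_i(\mathsf N_i^2-1)$, and*
$$U_\zeta=\frac1n\sum_{i\ne j}\langle\zeta_i,\zeta_j\rangle,\qquad\delta=\frac1n\mathbb E\langle\zeta_1,\mathcal C_\zeta\zeta_1\rangle^2+\frac1{n^2}\mathbb E\langle\zeta_1,\zeta_2\rangle^4 .$$

*a) $\mathbb EU_\zeta^2=(1-1/n)\sigma_\zeta^2$ and $\mathbb EU_\zeta^4\le C(\sigma_\zeta^4+\delta)$.*

*b) If $\delta=o(\sigma_\zeta^4)$, then ${\rm Kol}(U_\zeta,Q_\zeta)\to0$.*

*c) $\delta\le2\mathbb E\langle\zeta_1,\zeta_2\rangle^4/n$. If $\|\zeta_1\|^2\le nM$, then $\delta\le M\sigma_\zeta^3+M^2\sigma_\zeta^2$.*

*d) For i.i.d. centred pairs $(\zeta_j,\zeta_j')$,*
$$\mathbb E(U_\zeta-U_{\zeta'})^2\le4(\|\mathcal C_\zeta\|+\|\mathcal C_{\zeta'}\|)\,\mathbb E\|\zeta_1-\zeta_1'\|^2 .$$

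PROOF. a) In the expansion of $\mathbb EU_\zeta^4$, only multigraphs without a vertex of degree one contribute. Two disjoint double edges and the four-cycle give $O(\sigma_\zeta^4)$. Two adjacent double edges and the quadruple edge give $O(\delta)$. The triangle with one doubled edge gives $O(\sigma_\zeta^2\sqrt\delta)$, by the Cauchy–Schwarz inequality.

b) Replace the $\zeta_i$ one at a time by Gaussian elements $G_i$ with the same covariance. The statistic is affine in each argument. The term containing the $i$th argument has second moment $O(\sigma_\zeta^2/n)$ and fourth moment $O(\delta/n)$. Its third absolute moment is thus $O(\sigma_\zeta\sqrt\delta/n)$. By Taylor's formula, for $f$ with bounded third derivative, $\mathbb Ef(U_\zeta/\sigma_\zeta)$ changes by $O(\sqrt\delta/\sigma_\zeta^2)$ in total. Finally, $U_G=\|n^{-1/2}\sum G_i\|^2-n^{-1}\sum\|G_i\|^2$, and the last term has variance $\sigma_\zeta^2/n$.

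c) Use Jensen's inequality for the first bound and $\|\mathcal C_\zeta\|\le\sigma_\zeta$ for the second.

d) The difference is a degenerate U-statistic with kernel $\langle\zeta_1-\zeta_1',\zeta_2\rangle+\langle\zeta_1',\zeta_2-\zeta_2'\rangle$. ∎

**Lemma 3.2.** *Let $\beta$ stay in a compact subset of $(1,\infty)$, and let $d=O(\log n)$. With $\varepsilon_n=n^{-1/2}\log^6n$, we have $T-V=o_{\mathbb P}(\varepsilon_n(1+V))$.*

PROOF. Put $a(t)=t^\top\bar X+t^\top(S-{\rm I}_d)t/2$ and $r(t)=e^{a(t)}-1-a(t)-(t^\top\bar X)^2/2$. Substituting $S^{1/2}t$ for $t$ gives
$$T=\int\Big(n^{-1/2}\sum_j\xi_j(t)-\sqrt n\,r(t)\Big)^2g(t)\,\gamma(dt),\qquad g(t)=\sqrt{\det S}\;e^{-2a(t)-t^\top(S-{\rm I}_d)t/(2\rho)} .$$
Since $|\bar X|+\|S-{\rm I}_d\|=O_{\mathbb P}(\sqrt{d/n})$, both $g-1$ and $\sqrt n\,r$ are $o_{\mathbb P}(\varepsilon_n)$, uniformly for $|t|\le\log n$.

The remaining parts of the integrals defining $T$ and $V$ are $O_{\mathbb P}(e^{-c\log^2n})$. This is because $\ell_x\le e^{|x|^2/2}$ and $\gamma(|t|>\frac12\log n)\le e^{-c\log^2n}$, while $\max_j(|X_j|^2+|Y_j|^2)\le C\log n$ with probability tending to one. ∎

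Every subsequence has a further subsequence that falls under one of the next three sections. It therefore suffices to prove Theorem 2.1 in these three cases.

## 4 The case of bounded $\beta$ and $d=O(\log n)$

Here $\sigma\ge c$, and (3.2) gives $\Delta\asymp\kappa e^{R/\beta}/\sigma$ and $\mathbb E\Delta\asymp\mu/\sigma$.

We use the following case of the convergence criterion for infinitesimal arrays (Gnedenko and Kolmogorov, 1954, §25). Let $g_j\ge0$ be i.i.d. with $n\mathbb Eg_1=o(\sqrt n)$. Then $\sum_j(g_j-\mathbb Eg_j)$ is tight if and only if $n\mathbb E\min(g_1,g_1^2)=O(1)$. It tends to 0 in probability if and only if $n\mathbb E\min(g_1,g_1^2)\to0$.

Since $\mathbb E\|p_{X_1}\|^4\le Cd^4$, the quantities $\mathbb E\psi(\|\xi_1\|^2/s)$ and $\mathbb E\psi(\kappa e^{R/\beta}/s)$ bound each other for $s\ge\sigma$, up to a constant factor and an additive $o(1)$.

**Step 1: each of (A) and (B) implies $\varepsilon_n\mu=o(\sigma)$.** Let $s=\sigma+\varepsilon_n\mu$. We claim that $\mathbb E\psi(\kappa e^{R/\beta}/s)=O(1)$. Under (B) this is clear. Under (A), Lemma 3.2 shows that $(V-U-\mu)/s$ is tight, and the criterion applies to $g_j=\|\xi_j\|^2/(ns)$.

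On the other hand, exponential tilting gives
$$\mathbb E\psi\Big(\frac{\kappa e^{R/\beta}}s\Big)=\frac{\kappa q^{-d/2}}s\,\mathbb E\min\Big(1,\frac{\kappa e^{R/(q\beta)}}{ns}\Big)\ge c\min\Big\{\frac\mu s,\ \frac{\mu^2}{ns^2}\Big(\frac\mu\sigma\Big)^\epsilon\Big\}.$$
Here we used $\mathbb P(R\ge d)\ge c$ and $1/q-1\ge(1+\epsilon)\log(1/q)$, which holds because $q$ is bounded away from 1. If $\varepsilon_n\mu\ge c\sigma$ along a subsequence, the right side diverges. This proves Step 1.

We may thus assume that $T-V=o_{\mathbb P}(\sigma)$ and $d\,\mathbb E\Delta/n\to0$. Put
$$h_j=\frac{\|\xi_j\|^2}{n\sigma},\qquad A_n=\sum_j(h_j-\mathbb Eh_j),\qquad B_n=\frac U\sigma .$$
Then (B) is equivalent to $A_n\to0$ in probability, and (A) is equivalent to $A_n+B_n\xrightarrow{\mathcal D}Q$.

For $K>0$, let $\zeta_j$ be $\xi_j\mathbf 1\{h_j\le K\}$ minus its mean, and put $\pi_n(K)=n\mathbb E[h_1;h_1>K]$. Then
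$$\|\zeta_j\|^2\le4Kn\sigma,\quad\mathcal C_\zeta\le\mathcal C,\quad{\rm tr}(\mathcal C-\mathcal C_\zeta)\le2\sigma\pi_n(K),\quad\mathbb E(U-U_\zeta)^2\le8\sigma^2\pi_n(K). \tag{4.1}$$

**Step 2: (B) implies (A).** Choose $K=K_n\to0$ with $\pi_n(K_n)\to0$. By (4.1) and Lemma 3.1, ${\rm Kol}(U,Q_\zeta)\to0$. The ordered eigenvalues of $\mathcal C$ and $\mathcal C_\zeta$ differ by $o(\sigma)$ in $\ell^1$. Hence $B_n\xrightarrow{\mathcal D}Q$.

**Step 3: (A) implies (B).** By Step 1, $n\mathbb E\min(h_1,h_1^2)=O(1)$. So $A_n+B_n$ is the sum of $P_n=\sum_jh_j\mathbf 1\{h_j>1\}\ge0$ and a sequence that is bounded in $L^2$.

Pass to a subsequence along which these variables converge jointly in law, with $(A_n,B_n,P_n)\xrightarrow{\mathcal D}(A,B,P)$. Both $A_n+B_n$ and $Q$ have mean zero, so $\mathbb EP_n\to\mathbb EP$. Thus $(P_n)$ is uniformly integrable, and
$$\sup_n\pi_n(K)\le\sup_n\mathbb E[P_n;P_n>K]\to0\qquad(K\to\infty).$$
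By (4.1) and Lemma 3.1 a), c), the sequence $(B_n^2)$ is uniformly integrable. Hence $\mathbb EB^2=1$ and $A\in L^2$.

Let $\varphi(y)=\mathbb Ee^{iyh_1}$. Independence gives
$$|\mathbb Ee^{iyA_n}B_n|\le\frac n\sigma\|\mathbb E\xi_1e^{iyh_1}\|^2\le n(1-|\varphi(y)|^2)\le-\log|\mathbb Ee^{iyA_n}|^2 .$$
In the limit, $\mathbb Ee^{iyA}B=O(y^2)$ as $y\to0$, whence $\mathbb EAB=0$. Therefore $1=\mathbb EQ^2=\mathbb EA^2+1$, and $A=0$. ∎

## 5 The case $\beta\to\infty$ and $d/\beta=O(\log n)$

Lemma 3.2 is too crude here, and we use an exact representation instead. We have $\lambda=O(\log n)$ and $\eta=o(\log n)$. Hence, for fixed $K$ and $j$,
$$\sum_{m\ge j}K^mw_m\le K^jw_j(1-K\rho^2)^{-d/2-j}=n^{o(1)}w_j. \tag{5.1}$$

**Proposition 5.1.** *There is a centred variable $D=n^{-1}\sum_jg(X_j)$, with variance $\tau^2$, such that:*

*a) $\tau^2\asymp\sigma^2\mathbb E\Delta^2/n$, $\mathbb ED^4\le C\tau^4$, $\mathbb EU^4\le C\sigma^4$, and $U/\sigma\xrightarrow{\mathcal D}Q$.*

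*b) ${\rm Var}\,T\le n^{o(1)}(\sigma^2+\tau^2)$. If $d\le n^{1-\epsilon}$, then $\mathbb E(T-\mathbb ET-U-D)^2=o(\sigma^2+\tau^2)$.*

*c) $\mu-\mathbb ET\asymp\sigma(1\vee\eta)\,d\,\mathbb E\Delta/n$.*

PROOF. **Step 1: $T$ as a conditional expectation.** Let $\mathbf X,\mathbf Y$ be the $n\times d$ matrices with rows $X_j^\top,Y_j^\top$. For $G:\mathbb R^n\to\mathbb R$ put $\mathcal AG=\int G(\mathbf Xu)\,du$, where $du$ is the uniform distribution on the unit sphere of $\mathbb R^d$.

Write $x\sim{\rm N}_n(0,{\rm I}_n)$ as $\bar x\mathbf 1+sy$, with $y\perp\mathbf 1$ and $|y|^2=n$. Then $\bar x,s,y$ are independent, and $ns^2\sim\chi^2_N$. Put $\bar G(y)=\mathbb E[G(x)\mid y]$.

The matrix $\mathbf Y$ is independent of $(\bar X,S)$. For uniform $u$, the vector $S^{1/2}u$ is rotation invariant and independent of $u^\top\bar X$, and its length has the law of $s$. Hence
$$\mathbb E[\mathcal AG\mid\mathbf Y]=\int\bar G(\mathbf Yu)\,du. \tag{5.2}$$

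Let $r$ be a symmetric variable with $v=r^2\sim\rho\chi_d^2$. Put $\nu_m=\mathbb Ev^m=(2\rho)^m(d/2)_m$ and $M_x(r)=n^{-1}\sum_je^{rx_j}$. Then
$$T=\int F(\mathbf Yu)\,du,\qquad F(y)=n\mathbb E_r\big(e^{-v/2}M_y(r)-1\big)^2 .$$
Define a linear functional $\Lambda$ on even power series in $z$ by
$$\Lambda z^{2j}=c_j:=\frac1{\mathbb Es^{2j}}=\prod_{i=0}^{j-1}\frac n{N+2i}.$$
Since $M_x(zr)=e^{zr\bar x}M_y(zsr)$, we have $F=\bar G$ for
$$G(x)=n\,\Lambda\,\mathbb E_r\Big[e^{-v-2z^2v/n}M_x(zr)^2-2e^{-v/2-z^2v/(2n)}M_x(zr)+1\Big].$$
By (5.2), $T=\mathbb E[\mathcal AG\mid\mathbf Y]$. All expansions of $G$ below converge absolutely in $L^2$ once $\rho$ is below an absolute constant, because $c_j\le2$.

**Step 2: Hermite expansion.** Let $H_k$ be the monic Hermite polynomials for the standard normal law, and put $Z_k=n^{-1/2}\sum_jH_k(x_j)/k!$. Their generating function gives
$$G={\rm const}+\sum_{m\ge1}\alpha_m\sum_{k+l=2m,\ k,l\ge1}Z_kZ_l+2\sqrt n\sum_{m\ge1}(\alpha_m-\alpha_m')Z_{2m},$$
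$$\alpha_m=\mathbb E\big[v^m(1-2/n)^Jc_{m+J}\big],\qquad\alpha_m'=\mathbb E\big[v^m(1-1/n)^{J'}c_{m+J'}\big].$$
Here, given $v$, the variables $J$ and $J'$ are Poisson with means $v$ and $v/2$.

Since $|c_{j+1}-c_j|\le C(j+1)/n$, both coefficients differ from $c_m\nu_m$ by at most $C(m\nu_{m+1}+\nu_{m+2})/n$. Also $\nu_{m+1}\le3m\lambda\nu_m$. Thus, uniformly in $m$,
$$|\alpha_m-\nu_m|\le n^{-1+o(1)}m^2\nu_m,\qquad|\alpha_m-\alpha_m'|\le n^{-1+o(1)}m^2\lambda\nu_m. \tag{5.3}$$

Write $G\equiv G'$ if $\bar G-\bar G'$ is constant. The variables $Z_1,Z_2$ are functions of $(\bar x,s)$, so every polynomial in them is $\equiv0$. For $k\ge3$, Gaussian integration by parts in the translation and dilation directions gives
$$Z_1Z_k\equiv n^{-1/2}Z_{k-1},\qquad2Z_2Z_k\equiv n^{-1/2}(kZ_k+Z_{k-2}).$$
Consequently,
$$G\equiv\sum_{m\ge3}\alpha_m\sum_{k+l=2m,\ k,l\ge3}Z_kZ_l+n^{-1/2}\sum_{m\ge2}e_mZ_{2m}, \tag{5.4}$$
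where $e_m=2n(\alpha_m-\alpha_m')+(2m+2)\alpha_{m+1}+\alpha_{m+2}$. By (5.3), $|e_m|\le n^{o(1)}m^2\lambda\nu_m$.

Split each $Z_kZ_l$ into its off-diagonal and diagonal terms. Under $\mathcal A$, the off-diagonal terms give $\sum_m\alpha_mU_m$, where $\nu_mU_m$ is the component of $U$ in the Wiener chaos of order $2m$. For the diagonal terms, use
$$\frac{H_kH_l}{k!\,l!}=\sum_i\frac{H_{k+l-2i}}{i!\,(k-i)!\,(l-i)!}.$$
They sum to a constant, a multiple of $Z_2$, and $n^{-1/2}\sum_{m\ge2}\tilde f_mZ_{2m}$, where
$$\tilde f_m=\sum_{i\ge0}N_{m,i}\frac{\alpha_{m+i}}{i!},\qquad N_{m,i}=\sum_{k:\ \min(k,2m-k)\ge3-i}\binom{2m}k .$$
Define $f_m$ in the same way with $\nu$ in place of $\alpha$, and put $D=n^{-1/2}\sum_{m\ge2}f_m\mathcal AZ_{2m}$.

We have $N_{2,0}=0$, and $N_{m,i}\asymp4^m$ otherwise. By the binomial series and (3.1),
$$f_m\asymp4^m\nu_m(1-2\rho)^{-d/2-m}\times\begin{cases}1\wedge\lambda,&m=2,\\1,&m\ge3.\end{cases} \tag{5.5}$$
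The terms $\nu_{m+i}/i!$ decrease geometrically once $i\ge C(\lambda+m)$. So (5.3) gives $|\tilde f_m-f_m|\le n^{-1+o(1)}m^2f_m$.

The $\mathcal AZ_{2m}$ are orthogonal, with second moments $w_m/\nu_m^2$. Also $\mathbb E(\nu_mU_m)^2\le2\cdot4^mw_m$ and $\lambda^2w_2\le6dw_3$. Combining these facts with (5.1)–(5.5), we obtain
$$T-\mathbb ET=\mathbb E[U+D+\mathcal R\mid\mathbf Y],\qquad\mathbb E\mathcal R^2\le n^{o(1)}\frac dn(\sigma^2+\tau^2). \tag{5.6}$$
This proves the first assertion of b).

**Step 3: proof of a).** Apply (3.1) with $y=16\rho^2/(1-2\rho)^2$. By (5.5),
$$n\tau^2=\sum_{m\ge2}w_m\frac{f_m^2}{\nu_m^2}\asymp(1\wedge\lambda)^2(1\wedge\eta)^2\kappa^2(1-4/\beta)^{-d/2}.$$
By (3.2) and (3.3), this is of order $\sigma^2\mathbb E\Delta^2$.

Hypercontractivity bounds the $L^4$-norm of a vector-valued element of the $k$th chaos by $3^{k/2}$ times its $L^2$-norm (Janson, 1997, Chapter 5). Put $h(x,x')=\langle\xi_x,\xi_{x'}\rangle$. Then (5.1) and (5.5) yield
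$$\|h\|_4+\|\nabla h\|_4\le n^{o(1)}\sigma,\qquad\|g\|_4+\|\nabla g\|_4\le n^{o(1)}\sqrt n\,\tau. \tag{5.7}$$
Now a) follows from Lemma 3.1.

**Step 4: removing the conditioning.** Let $\Phi=U+D$, and write
$$\mathbf X=n^{-1/2}[\mathbf 1,\mathbf Y]\begin{pmatrix}\sqrt n\,\bar X^\top\\(nS)^{1/2}\end{pmatrix}.$$
The first factor has orthonormal columns. The second factor is independent of it and is distributed as a $\sqrt2$-Lipschitz image of a standard Gaussian matrix. This holds because $A\mapsto(A^\top A)^{1/2}$ is $\sqrt2$-Lipschitz in Hilbert–Schmidt norm (Araki and Yamagami, 1981). The Gaussian Poincaré inequality therefore gives
$$\mathbb E\,{\rm Var}(\Phi\mid\mathbf Y)\le2\,\mathbb E\|\Pi\nabla\Phi\|_{HS}^2,$$
where $\Pi$ projects onto the column space of $[\mathbf 1,\mathbf X]$.

If $d=o(n)$, the least singular value of $[\mathbf 1,\mathbf X]$ is at least $\sqrt n/2$ outside an event of probability $e^{-cn}$. By (5.7), that event contributes $o(\sigma^2+\tau^2)$. Outside it, $\|\Pi\nabla\Phi\|_{HS}^2\le4n^{-1}\|[\mathbf 1,\mathbf X]^\top\nabla\Phi\|_{HS}^2$. With $\hat X_i=(1,X_i^\top)^\top$,
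$$[\mathbf 1,\mathbf X]^\top\nabla\Phi=\frac2n\sum_{i\ne j}\hat X_i\nabla_1h(X_i,X_j)^\top+\frac1n\sum_i\hat X_i\nabla g(X_i)^\top .$$

In each argument, $h$ and $g$ are orthogonal to all polynomials of degree at most two. Integration by parts thus shows that the first sum is completely degenerate and the second is centred. By (5.7), their second moments are at most $n^{o(1)}d(\sigma^2+\tau^2)$. Together with (5.6), this proves b).

**Step 5: the mean.** Let
$$\Psi(z)=\sum_{j\ge0}\frac{z^j}{j!}\prod_{i=0}^{j-1}\Big(1+\frac{2i}N\Big)^{-1}.$$
For $a\perp\mathbf 1$ we have $\mathbb Ee^{a^\top y}=\Psi(n|a|^2/(2N))$. Hence $\mathbb ET=\mathbb E\,e(v)$, where
$$e(v)=e^{-v}\big\{\Psi(2v)+N\Psi(v-v/N)\big\}-2ne^{-v/2}\Psi(v/2)+n .$$
Expand the product in powers of $1/N$, with remainder $O(j^6/N^3)$. For $z\ge0$ and for complex $|z|\le2$, this gives
$$e^{-z}\Psi(z)=1-\frac{z^2}N+\frac{2z^2+\frac83z^3+\frac12z^4}{N^2}+O\Big(\frac{(1+|z|)^6}{N^3}\Big).$$
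Substitution yields
$$e(v)=\mathrm e_3(v)-\frac{B(v)}N+O\Big(\frac{(1+v)^Ce^v}{N^2}\Big),\qquad B(v)=4v^2(e^v-1)-3v^3-\frac7{16}v^4 .$$

The remainder is an entire function of $v$ and is $O(N^{-2})$ on the unit disc. It has a triple zero at 0, because $\sum y_j=0$ and $\sum y_j^2=n$. By the Schwarz lemma, its bound may therefore be multiplied by $v^3$.

Comparing Taylor coefficients shows that $B(v)\asymp v^2(e^v-1)$. Since $\lambda=O(\log n)$, the expected remainder is $o(\mathbb EB(v)/N)$. Thus
$$\mu-\mathbb ET\asymp n^{-1}\mathbb Ev^2(e^v-1)\asymp n^{-1}\lambda^2(1\wedge\lambda)\kappa q^{-d/2}.$$
Now (3.2) gives c). ∎

PROOF of Theorem 2.1 in the present case. By (3.3), $\mathbb E\Delta^p=n^{o(1)}(\mathbb E\Delta)^p$ for $p=2,3$.

If $\mathbb E\psi(\Delta)\to0$, then $\mathbb E\Delta=o(\sqrt n)$, and so $\mathbb E\Delta^2/n\le\mathbb E\psi(\Delta)+\mathbb E\Delta^3/n^2\to0$. Moreover, $\eta>1$ implies $\eta d=\lambda^2=O(\log^2n)$. Hence
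$$\text{(B)}\iff\frac{\mathbb E\Delta^2}n+\frac dn\mathbb E\Delta\to0\iff\tau+|\mu-\mathbb ET|=o(\sigma). \tag{5.8}$$

Suppose that $d\le n^{0.9}$. By the proposition, (5.8) implies (A). Conversely, $U$ and $D$ are uncorrelated. So $(T-\mathbb ET)/\sqrt{\sigma^2+\tau^2}$ has uniformly integrable squares, and its limit laws have mean 0 and variance 1. Under (A), convergence of types then forces (5.8).

Suppose that $d>n^{0.9}$. Then (B) fails by (3.3). By the proposition, $\mu-\mathbb ET\ge n^{0.3}(\sigma+\tau)$ for large $n$. Chebyshev's inequality gives $(T-\mu)/\sigma\to-\infty$ in probability, so (A) fails too. ∎

## 6 The case $d/(\beta\log n)\to\infty$

Here (B) fails by (3.3). We assume (A) and derive a contradiction.

The column space $E$ of $\mathbf Y$ is a uniformly distributed $d$-dimensional subspace of $\mathbf 1^\perp$. For a unit vector $e\perp\mathbf 1$, put $\mathcal W=N|P_Ee|^2$, where $P_E$ projects onto $E$. Then $\mathcal W/N$ has the law ${\rm Beta}(d/2,(N-d)/2)$, or equals 1 if $d=N$. In distribution, $R=\mathcal W\chi_N^2/N$ with independent factors.

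By Jensen's inequality, $\mathcal W$ obeys the Chernoff bounds of $R$. Each $|Y_j|^2$ has the law of $\mathcal W$, and for $i\neq j$, $|Y_i+Y_j|^2$ has the law of $2(n-2)\mathcal W/N$. So, with probability tending to one,
$$d/2\le|Y_j|^2\le3d/2\quad\text{for all }j,\qquad|Y_i+Y_j|^2\le3d\quad\text{for all }i\ne j .$$

Put $\Sigma=\sum_je^{|Y_j|^2/\beta}$. Since $\sum_j|Y_j|^2=nd$, we have $\Sigma\ge ne^{d/\beta}$. It follows that
$$\Big\|n^{-1/2}\sum_j\ell_{Y_j}\Big\|^2=\frac\kappa n\,\Sigma\,\big(1+O_{\mathbb P}(ne^{-d/(4\beta)})\big).$$
The norm on the left differs from $\sqrt T$ by at most $\sqrt n$. Also $\mu=\kappa q^{-d/2}-O(d^2)$, and both $1/\mu$ and $\sigma/\mu$ decay faster than every power of $n$. Thus (A) implies
$$\Sigma=\Sigma_0(1+o_{\mathbb P}(n^{-8})),\qquad\Sigma_0=n\mathbb Ee^{R/\beta}. \tag{6.1}$$

**Suppose that $d\ge N/4$.** Let $m_R=\mathbb Ee^{(R-d)/\beta}$, and define $m_{\mathcal W}$ likewise. Increasing functions of $\mathcal W$ are positively correlated, so
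$$\mathbb Ee^{R/\beta}=\mathbb E\Big(1-\frac{2\mathcal W}{N\beta}\Big)^{-N/2}\ge\mathbb Ee^{\mathcal W/\beta+\mathcal W^2/(N\beta^2)}\ge e^{d/(4\beta^2)}\,\mathbb Ee^{\mathcal W/\beta}.$$
Since $1-1/m_R\asymp1\wedge(d/\beta^2)\ge1/n$, we get $m_{\mathcal W}-1\le(1-c)(m_R-1)$. The nonnegative variable
$$\frac{n^{-1}e^{-d/\beta}\Sigma-1}{m_R-1}$$
therefore has mean at most $1-c$. By (6.1) it tends to 1 in probability, which contradicts Fatou's lemma.

**Suppose that $d<N/4$.** Let $b$ be the normalized projection of the first coordinate vector onto $\mathbf 1^\perp$, and put $z=|P_Eb|^2$. Then
$$E=E_0\oplus{\rm span}(\sqrt z\,b+\sqrt{1-z}\,a),$$
where $E_0=E\cap b^\perp$ and $a$ is a unit vector orthogonal to $\mathbf 1$, $b$ and $E_0$. By invariance, $z$ is independent of $(E_0,a)$. Its density is log-concave with variance at least $c/n^2$, so it is bounded by $Cn$.

Condition on $(E_0,a)$, and write $g_j(z)=|Y_j|^2$. Then $g_1(z)=Nz$. For $j\ge2$,
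$$g_j(z)={\rm const}_j+n(\sqrt z\,b_j+\sqrt{1-z}\,a_j)^2,\qquad b_j=-(nN)^{-1/2}.$$
On $I=[d/(2N),3d/(2N)]$ we thus have $\sum_j|g_j''|\le CN^2d^{-3/2}$. Recall that $\beta\le d$ and $d\to\infty$. On the set $I_1\subset I$ where $g_1=\max_jg_j$, it follows for large $n$ that
$$\Sigma''\ge e^{g_1/\beta}\Big(\frac{N^2}{\beta^2}-\frac{CN^2}{\beta d^{3/2}}\Big)\ge\frac\Sigma n .$$

Each equation $g_1=g_j$ is linear in $z$ and $\sqrt{z(1-z)}$. It therefore has at most two roots, unless it holds identically. So $I_1$ consists of at most $2n$ intervals. On each of them, convexity shows that $\{|\Sigma/\Sigma_0-1|\le n^{-8}\}$ has length at most $Cn^{-7/2}$.

Summing over the $n$ possible indices of the maximum, we obtain
$$\mathbb P(|\Sigma/\Sigma_0-1|\le n^{-8})\le o(1)+n\cdot2n\cdot Cn\cdot n^{-7/2}\to0 .$$
This contradicts (6.1) and completes the proof of Theorem 2.1. ∎

## 7 Thresholds and limit laws beyond them

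PROOF of Corollary 2.2. a) We have $\mathbb E\Delta=(\log n)^{d/4+o(1)}$. By tilting,
$$\mathbb E\psi(\Delta)=\mathbb E\Delta\cdot\mathbb E\min\big(1,\omega q^{d/4}e^{R/(\beta-2)}/n\big).$$
By the $\chi^2$ tail, the last factor is $(\log n)^{-\theta/2+o(1)}$.

b) The case $\theta=\infty$ follows from (3.3). Next note that $\psi(\Delta)=\min_{1\le p\le2}n^{1-p}\Delta^p$. If $\theta<\theta_*$, then (3.3) with the maximizing $p$ gives $\mathbb E\psi(\Delta)\to0$. This implies $\mathbb E\Delta=o(\sqrt n)$, and hence (B).

Now let $\theta_*<\theta<\infty$. For $x\ge1$ we have $\mathbb P(R\ge dx)=e^{-dI(x)+o(d)}$, where $I(x)=(x-1-\log x)/2$. By the minimax theorem,
$$\liminf\frac{\log\mathbb E\psi(\Delta)}{\log n}\ge\sup_{x\ge1}\min_{1\le p\le2}\Big\{\theta\Big(\frac p4\log q+\frac{px}\beta-I(x)\Big)+1-p\Big\}=\min_{1\le p\le2}\{\theta\phi(p)+1-p\}>0. \tag{7.1}$$

c) Here $\mathbb E\Delta^p=n^{p(a+\theta)/2+o(1)}$, and (5.8) applies.

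d) Necessity follows from (3.3). If $\beta\ge5d$, then $\mathbb E\Delta^2\le Cd$, which gives sufficiency. ∎

PROOF of Theorem 2.4. In parts b) and c), put $\alpha=\beta/2$.

**Step 1: the diagonal.** Let $Z_j=e^{(|X_j|^2-u_n)/\beta}$, so that $\|\ell_j\|^2=n\kappa b_nZ_j$. In part a), $u_n/d\to x_\theta$. In all parts, the logarithmic derivative of the density of $R$ tends to $-\alpha/\beta$ near $u_n$. For each $\epsilon>0$ and large $n$,
$$n\mathbb P(Z_1>x)\to x^{-\alpha},\qquad n\mathbb P(Z_1>x)\le C\max(x^{-\alpha-\epsilon},x^{-\alpha+\epsilon})\quad(x>0). \tag{7.2}$$
The bound follows from log-concavity if $d\ge2$, and from Mills' ratio if $d=1$.

If $\alpha<2$, the criterion for triangular arrays gives $\sum_jZ_j-a_n/b_n\xrightarrow{\mathcal D}\mathsf S_\alpha$, and $s_n\asymp b_n$. If $\alpha\ge2$, then $s_n/b_n\to\infty$ by Fatou's lemma.

Moreover, $a_n\le n^{1/2-\epsilon}s_n$ for some $\epsilon>0$. For $\alpha<2$ this follows from (7.2). For $\alpha\ge2$ we have $\beta>4$ and $x_\theta\ge1/(1-4/\beta)$, so that
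$$ns_n^2/a_n^2\ge e^{o(d)}\{q^2/(1-4/\beta)\}^{d/2}\ge n^{2\epsilon}.$$
Lindeberg's theorem now gives $(b_n\sum_jZ_j-a_n)/s_n\xrightarrow{\mathcal D}\mathsf N$ for $\alpha\ge2$.

**Step 2: $\alpha>1$.** This occurs only in part a). By (7.1) and (7.2),
$$n^\epsilon\le\mathbb E\psi(\Delta)\le C\{(\kappa s_n/\sigma)^2+\kappa s_n/\sigma\}.$$
Hence $\kappa s_n\ge cn^{\epsilon/2}\sigma$, and $U$ is negligible.

Since $\mathbb E\ell_1(t)|p_{X_1}(t)|=\mathbb E|p_{X_1+t}(t)|$, we have $\mathbb E\big|\|\xi_1\|^2-\|\ell_1\|^2\big|\le Cd^2$. Lemma 3.2 and Step 1 give $T^*=b_n\sum_jZ_j+o_{\mathbb P}(s_n)$, as required.

**Step 3: a reduction for $\alpha\le1$.** By (7.2), $a_n\le n^{o(1)}b_n$. Unless $\beta=2$, we also have $\kappa b_n\ge n^\epsilon$. This is clear for $\beta<2$. For $\beta>2$ it follows from $a_n\ge ce^{d/\beta}$ and $\frac12\log(1-1/\beta)+1/\beta>0$.

Let $V'=\|n^{-1/2}\sum_j(\ell_j-1)\|^2$. Then $\sqrt V-\sqrt{V'}=O_{\mathbb P}(d)$.

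For $\beta=2$ we even have $V-V'=O_{\mathbb P}(1)$. Indeed, $n^{-1/2}\sum_j(p_{X_j}-1)$ is a tight quadratic polynomial, and $\langle\ell_1,P\rangle$ has finite variance for each fixed polynomial $P$.

By Lemma 3.2 it therefore suffices to prove the assertions with $V'$ in place of $T$.

**Step 4: $d=1$ and $\beta<2$.** Put $\hat\ell_x=\ell_x/\|\ell_x\|$, so that $\langle\hat\ell_x,\hat\ell_y\rangle=e^{-|x-y|^2/(4\beta)}$. Then $V'/(\kappa b_n)$ is the squared norm of the centred sum of the $\sqrt{Z_j}\,\hat\ell_{X_j}$.

By (7.2), the centred terms with $Z_j<1/K$ contribute little in $L^2$ when $K$ is large. Those with $Z_j>K$ contribute little in $L^1$. For the other terms, $\hat\ell_{X_j}=\hat\ell_{\pm\sqrt{u_n}}+o(1)$, and these two vectors are asymptotically orthonormal.

The values $\sqrt{Z_j}$ belonging to the two signs converge to independent Poisson processes, each with intensity $\frac\beta2x^{-\beta-1}dx$. Letting $K\to\infty$ gives the limit $\mathsf S_+^2+\mathsf S_-^2$.

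**Step 5: the other cases with $\alpha\le1$.** Let $K=K_n\to\infty$ sufficiently slowly. Put
$$\ell_j'=\ell_j\mathbf 1\{Z_j\le K\},\quad\zeta_j=\ell_j'-\mathbb E\ell_j',\quad m=1-\mathbb E\ell_1',\quad\Theta=\mathbb E\langle\ell_1',\ell_2'\rangle^2 .$$
Then $0\le m(t)\le1$ and $\sigma_\zeta^2\le2\Theta$.

We claim that $n\|m\|^2=o(\kappa b_n)$. For $\alpha>1/2$, this follows from (7.2) and
$$n\|m\|^2\le\kappa b_n\big(n\mathbb E[\sqrt{Z_1};Z_1>K]\big)^2 .$$
For $\alpha\le1/2$ we are in part a), with $1<x_\theta\le\beta/(\beta-1)$. Then
$$d^{-1}\log(\kappa b_n/n)\to\tfrac12\log(1-1/\beta)+x_\theta/\beta-2I(x_\theta).$$
The limit is concave in $x_\theta$ and positive at both endpoints. Hence $n=o(\kappa b_n)$, which proves the claim.

With probability tending to one, $V'=\|n^{-1/2}\sum_j\zeta_j-\sqrt n\,m\|^2$. The cross term has variance at most $4n\|m\|^2\sqrt\Theta$. Also $\mathbb E\big|\|\zeta_1\|^2-\|\ell_1'\|^2\big|\le3$. Thus
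$$V'=\kappa b_n\sum_jZ_j+U_\zeta+o_{\mathbb P}(\kappa b_n+\sqrt\Theta). \tag{7.3}$$

Let $\beta\ne2$. We have
$$\Theta/(\kappa b_n)^2=n^2\,\mathbb E\big[Z_1Z_2e^{-|X_1-X_2|^2/(2\beta)};\,Z_1,Z_2\le K\big].$$
Moreover, $|X_1-X_2|\ge|X_1|\sin\vartheta$, where the angle $\vartheta$ between $X_1$ and $X_2$ is independent of their lengths.

- For $\beta<2$ and $d\ge2$, the mass $n\mathbb E[Z_1;Z_1\le K]$ is bounded for fixed $K$. Its part from $|X_1|^2\le u_n/2$ tends to 0, and $\mathbb Ee^{-u_n\sin^2\vartheta/(4\beta)}\to0$.
- For $\beta>2$, this mass is $n^{o(1)}$. The fraction of it coming from $|X_1|^2\le d/2$ is at most $e^{-cd}$, and $\mathbb Ee^{-d\sin^2\vartheta/(4\beta)}\le e^{-cd}$.

In both cases $\sqrt\Theta=o(\kappa b_n)$. With (7.3), this proves a) and c).

Let $\beta=2$. Then
$$\Theta=\frac{\kappa^2}{(2\pi)^d}\iint_{|x|^2,|y|^2\le u_n+2\log K}e^{-|x-y|^2/4}\,dx\,dy\sim\frac{\kappa^2u_n^{d/2}}{\Gamma(d/2+1)},\qquad b_n\sim\frac{(u_n/2)^{d/2-1}}{\Gamma(d/2)}.$$
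So $\sqrt{2\Theta}/(\kappa b_n)$ tends to $\infty$, $2$ or $0$ according as $d\le3$, $d=4$ or $d\ge5$. For $d\le4$, it remains to show that $U_\zeta/\sqrt{2\Theta}$ is asymptotically standard normal and asymptotically independent of $\sum_jZ_j-a_n/b_n$.

Replace each $X_j$ with $Z_j>1/\log n$ by an independent draw from the law of $X_1$ given $Z_1\le1/\log n$. The new sample $(X_j^*)$ is i.i.d. and independent of the replaced values. By (7.2), these values determine $\sum_jZ_j$ up to $o_{\mathbb P}(1)$.

Let $\zeta_j^*$ be $\ell_{X_j^*}$ minus its mean. The operators $\mathcal C_\zeta$ and $\mathcal C_{\zeta^*}$ have bounded norms. This is because $\mathbb E[\ell_1\otimes\ell_1]$ has the same norm as convolution with $\kappa(2\pi)^{-d/2}e^{-|x|^2/8}$ on $L^2(\mathbb R^d)$.

The shell $\{1/\log n<Z_1\le K\}$ has volume $o(u_n^{d/2})$. Hence
$$\mathbb E\|\zeta_1-\zeta_1^*\|^2=o(\Theta),\qquad\sigma_{\zeta^*}^2\sim2\Theta,\qquad\|\zeta_1^*\|^2\le\frac{4n\kappa b_n}{\log n}=o(n\sqrt\Theta).$$
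Lemma 3.1 now gives $U_\zeta-U_{\zeta^*}=o_{\mathbb P}(\sqrt\Theta)$ and ${\rm Kol}(U_{\zeta^*},Q_{\zeta^*})\to0$. Finally, $Q_{\zeta^*}/\sigma_{\zeta^*}\xrightarrow{\mathcal D}\mathsf N$, since $\|\mathcal C_{\zeta^*}\|=o(\sigma_{\zeta^*})$. This proves b). ∎

## 8 Conclusions

Theorem 2.1 determines the exact range of validity of the limit distribution of HJ, with no restriction on the dimension or on the weight $\beta>2$. The barrier $d=o(n^{2/3})$ comes from the bias alone. By Proposition 5.1, if $\beta\to\infty$ and $\beta\ge5d$, then centring both variables at their exact means restores the approximation for $d\le n^{1-\epsilon}$.

Together with the result of HJ, Theorem 2.4 gives the limit null law for every fixed $d$ and every $\beta>1$. We have not identified the limit law along every sequence that violates (B), nor for $\beta\le2$ with growing dimension. GARCH residuals are not treated here.
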